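# Sums of rank correlations in high dimensions: non-null anti-concentration and minimax optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of pairwise rank correlations give distribution-free tests of the mutual independence of $p$ variables from $n$ observations. Their null distributions are well understood, but their optimality has been established only against equicorrelated Gaussian alternatives. This paper determines the minimax separation rate against *all* distributions with continuous marginals. For the sum of squared Kendall or Spearman correlations, and for the sum of Blum–Kiefer–Rosenblatt or Bergsma–Dassios coefficients, the rate is $p/n+p^2/n^2$. The two-sided sum test attains it, whereas the customary one-sided test can fail at separation $p^{3/2}/n$. When $1\ll p\ll n$, we also find the exact asymptotic minimax power for the Kendall and Spearman signals. For Gaussian copulas we prove a power formula that is uniform over all correlation matrices, with no condition on $p/n$. The main tool is a small ball inequality for unbiased estimators of a squared norm, which requires no upper bound on their variance.

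## 1. Introduction

### 1.1. Overview

Let $X_1,\dots,X_n$ be i.i.d. from a law $P$ on $\mathbb R^p$ with continuous marginals. A basic problem of multivariate analysis is to test
$$H_0:\ \text{the $p$ coordinates of $X_1$ are mutually independent.}$$
When dependence is spread over many coordinates, it is natural to add up a dependence measure over all pairs. Schott [21] used squared Pearson correlations, Leung and Drton [18] used rank correlations, and Yao, Zhang and Shao [23] used distance covariances; see [24] for recent developments. The rank tests are attractive because their null law is the same for all continuous marginals.

Much less is known about power. For Gaussian data with correlation matrix $\Sigma$ and bounded $p/n$, Cai and Ma [3] showed that the minimax separation is $\|\Sigma-I\|_F^2\asymp p/n$. Leung and Shao [19] found the worst-case power of Schott's test in that regime. For rank sums, Leung and Drton proved rate optimality of the Kendall test only when all off-diagonal entries of $\Sigma$ are equal. The same restriction appears in [23, Theorem 3.4] and, recently, in [7, Theorem 3.2]. The non-null limit theorem [23, Theorem 3.3] assumes that the higher Hoeffding components are negligible. The optimality results in [8, 9] concern maxima and sparse signals.

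Two questions therefore remain. Are rank sum tests optimal over the whole Gaussian class of Cai and Ma? And what can be detected when the alternative, like the null, is subject to no model? We answer both.

Our approach builds on Han and Shen [11], who studied the distance covariance between two high-dimensional vectors. They isolate the first two Hoeffding components, bound the residuals by quantities that vanish with the signal, and compare the errors with a lower bound on the non-null variance. This treats the degenerate and non-degenerate regimes together. They assume a separable covariance model with bounded spectrum, and obtain a normal limit. Without a model no normal limit is available, but the same scheme still yields anti-concentration.

### 1.2. Non-null anti-concentration

Let $\theta_{jk}\ge0$ be the squared Kendall correlation, the squared Spearman correlation, the Blum–Kiefer–Rosenblatt coefficient or the Bergsma–Dassios coefficient of coordinates $j,k$. Let $T$ be the $U$-statistic estimating $s(P)=\sum_{j<k}\theta_{jk}$. Corollary 2.3 shows that for every $P$ with continuous marginals,
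$$\mathbb P(|T|\le t)\le C\Big(\frac{t+p^2/n^2}{s(P)}\Big)^{1/38}.\tag{1.1}$$
Chebyshev's inequality cannot give (1.1), since dependence among four coordinates can make $\operatorname{Var}T$ much larger than $s^2$. We show that a large variance must be shared among many observations. It then spreads out the law of $T$, which again makes small values of $|T|$ unlikely.

### 1.3. Independence tests: minimax optimality

It follows from (1.1) that the two-sided test is uniformly consistent when $s\gg p/n+p^2/n^2$. No test improves on this rate (Theorem 3.1). The one-sided test is suboptimal whenever $1\ll p\ll n^2$ (Theorem 3.2). For example, when $p\asymp n$ the optimal separation is of order $1$, but the one-sided test can fail at order $\sqrt n$. For $1\ll p\ll n$, one extra rejection rule makes the one-sided Kendall and Spearman tests exactly asymptotically minimax (Theorem 3.3).

The closest earlier result without a model is due to Canonne, Chen, Kamath, Levi and Waingarten [4]. They test the uniform law on $\{\pm1\}^N$ against arbitrary laws whose squared mean norm is of order $\sqrt N/n+N/n^2$. Our rate has the same form, with $N\asymp p^2$. Their procedure is built for that purpose and examines successive tensor powers of the data. Inequality (1.1) applies to the classical statistic itself, and to kernels of higher order.

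### 1.4. Gaussian copulas: power asymptotics

For Gaussian copulas the one-sided test needs no modification. Theorem 3.4 gives its power uniformly over all correlation matrices, including singular ones, as $n\wedge p\to\infty$. Its worst-case power over $\|\Sigma-I\|_F\ge b\sqrt{p/n}$ tends to $\Phi(e_hb^2/2-z_\alpha)$, with an explicit efficiency $e_h$. This removes the equicorrelation assumption of [18]. The theorem also covers the studentized distance covariance test, whose rate optimality under equicorrelation was conjectured in [23, Section 3.3].

### 1.5. Organization

Section 2 reviews the statistics and states the small ball inequality. Section 3 contains the testing results, and Section 4 lists open questions. Section 5 outlines the proofs, which occupy Sections 6–11.

### 1.6. Notation

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends at most on the order of the $U$-statistic involved. The class of laws on $\mathbb R^p$ with continuous marginals is $\mathcal P$. The uniform law on $[0,1]^p$ is $\Pi$, and $M$ is the law of $(U,\dots,U)$ for uniform $U$. The symbols $\mathbb P_0,\mathbb E_0,\operatorname{Var}_0$ refer to $H_0$. The norm in $L^2$ is $\|\cdot\|_2$, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

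For a symmetric kernel $H$ of order $d$, let $U_n(H)$ be its $U$-statistic and $H_0,\dots,H_d$ its canonical Hoeffding components. Thus
$$U_n(H)=\sum_{c=0}^d\binom dcU_n(H_c),\qquad \operatorname{Var}U_n(H)=\sum_{c=1}^d\binom dc^2\binom nc^{-1}\|H_c\|_2^2.\tag{1.2}$$

## 2. Non-null small ball inequalities

### 2.1. Sums of rank correlations: a review

Let $n\ge6$ and $p\ge2$. For points $w_i=(x_i,y_i)\in\mathbb R^2$, put
$$
\begin{aligned}
g_\tau(w_1,w_2)&=\operatorname{sgn}(x_1-x_2)\operatorname{sgn}(y_1-y_2),\\
g_\rho(w_1,w_2,w_3)&=3\operatorname{sgn}(x_1-x_2)\operatorname{sgn}(y_1-y_3),\\
g_D(w_1,w_2;w_5,w_6)&=\tfrac12(\mathbf 1_{x_1\le x_5}-\mathbf 1_{x_2\le x_5})(\mathbf 1_{y_1\le y_5}-\mathbf 1_{y_2\le y_5}),\\
g_R(w_1,w_2;w_5,w_6)&=\tfrac12(\mathbf 1_{x_1\le x_5}-\mathbf 1_{x_2\le x_5})(\mathbf 1_{y_1\le y_6}-\mathbf 1_{y_2\le y_6}).
\end{aligned}
$$
Let $h_\tau$ and $h_\rho$ be the symmetrizations over six arguments of $g_\tau(w_1,w_2)g_\tau(w_3,w_4)$ and $g_\rho(w_1,w_2,w_3)g_\rho(w_4,w_5,w_6)$. Their means are the squares of Kendall's and Spearman's correlations.

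Let $h_D$ be the symmetrization of $g_D(w_1,w_2;w_5,w_6)g_D(w_3,w_4;w_5,w_6)$, and define $h_R$ likewise. For a bivariate law with copula $\mathsf C$, their means are the coefficients of Hoeffding [13] and Blum, Kiefer and Rosenblatt [2]:
$$\int(\mathsf C(u,v)-uv)^2\,d\mathsf C(u,v),\qquad \int(\mathsf C(u,v)-uv)^2\,du\,dv.$$
Finally let $h_{\tau^*}=12h_D+24h_R$. For data without ties, its $U$-statistic is the sign covariance of Bergsma and Dassios [1]; see [8].

We identify each kernel $h$ with its label, and set
$$T_h=\sum_{j<k}U_n^{jk}(h),\qquad s_h(P)=\mathbb E T_h,\qquad \sigma_0=v_h\,p/n.$$
Here $U_n^{jk}$ is computed from coordinates $j,k$, and
$$v_\tau=\tfrac49,\qquad v_\rho=1,\qquad v_D=v_R=\tfrac1{90},\qquad v_{\tau^*}=\tfrac25.$$

Under independence each kernel has mean zero. Since it is symmetric and depends only on ranks, it also has mean zero conditionally on either of its two coordinate columns. Hence the summands of $T_h$ are uncorrelated under $H_0$.

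**Proposition 2.1** (Leung and Drton [18, Theorem 4.1]). *For each of the five kernels, $\operatorname{Var}_0T_h\lesssim p^2/n^2$. Under $H_0$, $T_h/\sigma_0\Rightarrow\mathcal N(0,1)$ as $n\wedge p\to\infty$.*

The kernel $h_R$ is not among the examples in [18], but its case follows from that of $h_D$. By the proof of Lemma 7.1 with $\vartheta=0$, these two kernels have the same first and second Hoeffding components under independence. So $\operatorname{Var}_0(T_R-T_D)\lesssim p^2/n^3$.

### 2.2. A general small ball inequality

Let $X_1,\dots,X_n$ be i.i.d. on an arbitrary space $\mathcal X$. Partition $\{1,\dots,d\}$ into sets $I,J,A$ with $|I|=|J|=m\ge1$. Let $g$ be a measurable map from $\mathcal X^m\times\mathcal X^{|A|}$ to a separable Hilbert space. Let $H$ be the symmetrization of
$$\langle g(x_I;x_A),\,g(x_J;x_A)\rangle,$$
and put
$$T=U_n(H),\qquad \vartheta(x_A)=\mathbb E\,g(X_I;x_A),\qquad s=\mathbb ET=\mathbb E\|\vartheta(X_A)\|^2.$$

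**Assumption A.** For some $B>0$, we have $\|g\|^2\le B$ and $\|\vartheta\|^4\le Bs$ everywhere.

If $g$ does not depend on $x_A$, the second condition follows from the first.

**Theorem 2.2.** *Suppose that Assumption A holds, $n\ge d$ and $s>0$. Then for all $t\ge0$,*
$$\mathbb P(|T|\le t)\le C_d\Big(\frac{t+B/n^2}{s}\Big)^{1/(6d+2)}.$$

**Corollary 2.3.** *Let $h\in\{\tau,\rho,R,\tau^*\}$ and $P\in\mathcal P$. Then $T_h$ satisfies Assumption A with $d=6$ and $B=Cp^2$. Consequently (1.1) holds with an absolute constant.*

## 3. Independence tests based on rank sums

### 3.1. Minimax optimality

Fix $\alpha\in(0,1)$. Let $q_\alpha$ be the $(1-\alpha)$-quantile of $|T_h|$ under $H_0$, which does not depend on the marginals. The test $\mathbf 1(|T_h|>q_\alpha)$ has level $\alpha$ for every $n$ and $p$. Define
$$\Theta_h(x)=\{P\in\mathcal P:s_h(P)\ge x\},\qquad \varepsilon_{n,p}=\frac pn+\frac{p^2}{n^2}.$$

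**Theorem 3.1.** *Let $h\in\{\tau,\rho,R,\tau^*\}$. There are absolute constants $c,C>0$ such that the following hold for all $n\ge6$ and $p\ge2$.*

1. *For every $\zeta>0$ and $P\in\Theta_h(\zeta\varepsilon_{n,p})$,*
$$\mathbb P(|T_h|\le q_\alpha)\le C(\zeta\sqrt\alpha)^{-1/38}.$$
2. *For every $\eta\in(0,1)$ and every test $\phi$ with $\mathbb E_\Pi\phi\le\alpha$,*
$$\inf_{P\in\Theta_h(c\eta^2\varepsilon_{n,p})}\mathbb E_P\phi\le\alpha+\eta.$$

Since $s_h\ge0$, it is customary to reject only for large positive values of $T_h$. The next result shows that this loses a polynomial factor.

**Theorem 3.2.** *Let $h\in\{\tau,\rho,R,\tau^*\}$. There is an absolute constant $c>0$ such that, whenever $n\ge6$ and $14\le p\le n^2$, some $P\in\Theta_h(cp^{3/2}/n)$ satisfies $\mathbb P(T_h\le0)\ge c$.*

### 3.2. Exact minimax power

Let $h\in\{\tau,\rho\}$, with $m=2$ or $m=3$ respectively. Let $g(x_1,\dots,x_m)\in\mathbb R^{\binom p2}$ list the symmetrization of $g_h$ over all pairs of coordinates. Write $g_1$ for its first Hoeffding component, and put $\Gamma=\mathbb E g_1g_1^\top$. Under $\Pi$ the entries of $g_1(u)$ are $(2u_j-1)(2u_k-1)$, so $\Gamma=\mathrm{Id}/9$ under $H_0$.

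The matrix kernel
$$G(x_1,\dots,x_{2m})=g(x_1,\dots,x_m)\big[g(x_1,x_{m+2},\dots,x_{2m})-g(x_{m+1},\dots,x_{2m})\big]^\top-\mathrm{Id}/9$$
has mean $\Gamma-\mathrm{Id}/9$. Let $T_h'$ be the $U$-statistic obtained by symmetrizing $\langle G(x_1,\dots,x_{2m}),G(x_{2m+1},\dots,x_{4m})\rangle_F$. It is unbiased for
$$\mathfrak d(P)=\|\Gamma-\mathrm{Id}/9\|_F^2.$$
Consider the test
$$\Psi_h=\mathbf 1\big(T_h>z_\alpha\sigma_0\ \text{ or }\ |T_h'|>p^2/\sqrt n\big).$$
Treating an inflated variance as a second signal is an idea taken from [4].

**Theorem 3.3.** *Let $h\in\{\tau,\rho\}$ and $b>0$. Suppose that $p\to\infty$ and $p/n\to0$. Then $\mathbb E_0\Psi_h\to\alpha$ and*
$$\inf_{P\in\Theta_h(b\sigma_0)}\mathbb E_P\Psi_h\to\Phi(b-z_\alpha).$$
*Every sequence of tests with $\limsup\mathbb E_\Pi\phi\le\alpha$ satisfies*
$$\limsup\inf_{P\in\Theta_h(b\sigma_0)}\mathbb E_P\phi\le\Phi(b-z_\alpha).$$

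### 3.3. Power expansion under Gaussian copulas

Let $\mathbb P_\Sigma$ refer to a law in $\mathcal P$ whose copula is Gaussian with correlation matrix $\Sigma$.

We add a sixth kernel, labelled $\mathrm{dc}$, for which the marginals are taken to be standard normal as in [23, Section 3.3]. It is the symmetrization of $\frac14\mathsf a(x)\mathsf a(y)$, where
$$\mathsf a(x)=|x_1-x_2|+|x_3-x_4|-|x_1-x_3|-|x_2-x_4|.$$
Its $U$-statistic is the unbiased squared distance covariance; see [11, Appendix A]. Put $v_{\rm dc}=\frac4\pi(1+\frac\pi3-\sqrt3)$. Then $T_{\rm dc}/\sigma_0\Rightarrow\mathcal N(0,1)$ under $\Sigma=I$ as $n\wedge p\to\infty$, by [23, Theorem 3.1].

**Theorem 3.4.** *For each of the six kernels, as $n\wedge p\to\infty$,*
$$\sup_\Sigma\big|\mathbb P_\Sigma(T_h>z_\alpha\sigma_0)-\Phi(s_h/\sigma_0-z_\alpha)\big|\to0,\tag{3.1}$$
*where the supremum is over all $p\times p$ correlation matrices. Moreover, for every $b>0$,*
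$$\inf_{\|\Sigma-I\|_F\ge b\sqrt{p/n}}\mathbb P_\Sigma(T_h>z_\alpha\sigma_0)\to\Phi\big(e_hb^2/2-z_\alpha\big),\tag{3.2}$$
*with*
$$e_\tau=e_\rho=\frac9{\pi^2},\qquad e_D=e_R=e_{\tau^*}=\frac{15}{2\pi^2},\qquad e_{\rm dc}=\frac1{4(1+\pi/3-\sqrt3)}.$$
*Both conclusions remain true if $T_\tau$ or $T_\rho$ is replaced by the sum of the squared sample correlations minus its null mean. They also hold for the studentized distance covariance test of [23].*

By the lower bound in [3, Theorem 1 and Remark 1], all these tests are rate optimal over the full Gaussian class when $p/n$ is bounded. In that regime Schott's test satisfies (3.2) with efficiency $1$ [19]. The three efficiencies above are approximately $0.912$, $0.760$ and $0.793$.

## 4. Concluding remarks and open questions

When $p\lesssim n$, dropping the Gaussian model does not change the separation rate $p/n$, provided that both tails of the statistic are used. When $p\gg n$, Gaussian copulas remain detectable at $p/n$, while arbitrary alternatives require $p^2/n^2$.

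Our proof of Theorem 3.3 uses $p\ll n$ in both directions.

**Problem 4.1.** Find the exact minimax power over $\Theta_h(b\sigma_0)$ when $p\asymp n$.

We have not proved Theorem 3.1 for Hoeffding's $D$, for which our verification of Assumption A does not apply. Nor have we optimized the exponent in (1.1).

**Problem 4.2.** Determine the minimax rate for $s_D$, and the best exponent in Theorem 2.2.

## 5. Proof road-map

The proof of Theorem 2.2 has three steps. Put $\beta=B/n^2$.

1. A polynomial of low degree in independent variables is anti-concentrated if its Lyapunov ratio is small (Section 6).
2. The second Hoeffding component of $H$ is a positive semidefinite kernel plus a residual that vanishes with $s$. The first component also vanishes with $s$ (Lemma 7.1).
3. Positivity bounds the effect of each single observation by the variance of $T$ itself. The Lyapunov ratio is then at most of order $\sqrt{\beta/s}$ for $s\ge\beta$, however large that variance is (Proposition 7.2).

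Theorem 3.3 follows from a dichotomy. Either $\Gamma$ is close to its null value and a non-null central limit theorem holds, or Theorem 2.2 shows that $T_h'$ rejects.

For Theorem 3.4 we couple the alternative with the null through $\Sigma^{1/2}$, as in [10, 11]. Rank kernels are discontinuous, so we expand Gaussian expectations in the correlations instead of differentiating the kernels.

## 6. Proof preliminaries

Let $F$ be a bounded function of i.i.d. variables $X_1,\dots,X_n$. Say that $F$ has degree at most $d$ if it is a sum of functions of at most $d$ of them. With $\mathbb E_i$ denoting integration over $X_i$, put
$$\Delta_iF=F-\mathbb E_iF,\qquad \mathcal L(F)=\sum_i\mathbb E|\Delta_iF|^3.$$
The Hoeffding decomposition gives
$$\sum_i\mathbb E(\Delta_iF)^2\le d\operatorname{Var}F.\tag{6.1}$$

We use two facts about a polynomial $Q$ of degree at most $d$ in independent standard normals:

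- Hypercontractivity [16, Theorem 5.10]: $\|Q\|_3\le2^{d/2}\|Q\|_2$.
- The Carbery–Wright inequality [5]: $\mathbb P(|Q|\le t)\le Cd\,(t/\|Q\|_2)^{1/d}$.

The next lemma is a form of the invariance principle of Mossel, O'Donnell and Oleszkiewicz [20]; see [14] for vector inputs. We give a proof because we need the error in terms of the original variables alone.

**Lemma 6.1.** *If $F\ne0$ has degree at most $d$, then*

1. $\mathbb E|F|^3\lesssim\|F\|_2^3+\mathcal L(F)$;
2. $\mathbb P(|F|\le t)\lesssim(t/\|F\|_2)^{1/d}+(\mathcal L(F)/\|F\|_2^3)^{1/(3d+1)}$ *for all $t\ge0$.*

*Proof.* Conditional expectations on products of suitable increasing finite $\sigma$-fields preserve the degree and converge to $F$ in $L^3$. We may therefore assume that $X_1$ takes finitely many values.

Complete the constant $1$ to an orthonormal basis of $L^2(P)$. Let the vector $\xi_i$ list the other basis functions at $X_i$. Then $F=Q(\xi_1,\dots,\xi_n)$, where $Q$ has degree at most $d$ and is affine in each block. Let $\gamma_i$ be independent standard normal vectors of the same length, and put $Y^k=(\gamma_1,\dots,\gamma_k,\xi_{k+1},\dots,\xi_n)$.

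For any polynomial $Q'$ of this type,
$$\mathbb E|Q'(Y^k)|^3\lesssim\mathbb E\big(\mathbb E_\gamma Q'(Y^k)^2\big)^{3/2}=\mathbb E\big(\mathbb E_{\xi_1,\dots,\xi_k}Q'(Y^0)^2\big)^{3/2}\le\mathbb E|Q'(Y^0)|^3.\tag{6.2}$$
The three steps use hypercontractivity, the equality of the first two moments of $\xi_i$ and $\gamma_i$, and Jensen's inequality.

Write $Q=Q_i^0+Q_i^1$, where $Q_i^0$ does not involve block $i$ and $Q_i^1$ is linear in it. Then $Q_i^1(Y^0)=\Delta_iF$. Suppose that $\psi''$ is $\Lambda$-Lipschitz. Expand $\psi(Q(Y^{i-1}))$ and $\psi(Q(Y^i))$ around $Q_i^0$. The terms of order at most two have equal means, and (6.2) bounds the remainders. Summing over $i$ gives
$$|\mathbb E\psi(F)-\mathbb E\psi(Q(Y^n))|\lesssim\Lambda\,\mathcal L(F).$$

Since $\|Q(Y^n)\|_2=\|F\|_2$, the choice $\psi(x)=|x|^3$ proves (1). For (2), take $\mathbf 1_{[-t,t]}\le\psi\le\mathbf 1_{[-t-u,t+u]}$ with $\Lambda\lesssim u^{-3}$. The Carbery–Wright inequality gives
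$$\mathbb P(|F|\le t)\lesssim\big((t+u)/\|F\|_2\big)^{1/d}+\mathcal L(F)/u^3.$$
Optimize over $u>0$. ∎

## 7. Hoeffding decomposition and residual estimates

We work in the setting of Theorem 2.2. Put $\tilde g=g-\vartheta$ and
$$\bar g(x;x_A)=\sum_{i\in I}\mathbb E[\tilde g(X_I;x_A)\mid X_i=x],\qquad K(x,y)=\binom d2^{-1}\mathbb E\langle\bar g(x;X_A),\bar g(y;X_A)\rangle.$$
The kernel $K$ is canonical and positive semidefinite, and $K(x,x)\lesssim B$.

**Lemma 7.1.** *We have*
$$\sup|H_1|\lesssim\sqrt{Bs},\qquad \|H_2-K\|_2\lesssim\sqrt{Bs},\qquad \sup|H_2-K|\lesssim B^{3/4}s^{1/4}.$$

*Proof.* Write $g_I=g(x_I;x_A)$, and similarly for $J$ and $\tilde g$. Then
$$\langle g_I,g_J\rangle=\langle\tilde g_I,\tilde g_J\rangle+\mathcal R,\qquad \mathcal R=\langle\vartheta(x_A),\tilde g_I+\tilde g_J\rangle+\|\vartheta(x_A)\|^2.$$
Given any one variable, the first term has conditional mean zero. Given two variables, its conditional mean vanishes unless one lies in $I$ and the other in $J$. Summing over these positions shows that its symmetrization has first component $0$ and second component $K$.

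Thus $H_1$ and $H_2-K$ are the first two components of the symmetrization of $\mathcal R$. Since $|\mathcal R|\lesssim\sqrt B\,\|\vartheta(x_A)\|$, we have $\|\mathcal R\|_2\lesssim\sqrt{Bs}$ and $\sup|\mathcal R|\lesssim B^{3/4}s^{1/4}$. This proves the last two bounds.

Given one variable in $I\cup J$, the conditional mean of $\mathcal R$ has modulus at most $C\sqrt B\,\mathbb E\|\vartheta(X_A)\|\lesssim\sqrt{Bs}$. Given one variable in $A$, it equals the conditional mean of $\|\vartheta\|^2$. This is at most $\sqrt{Bs}$ by Assumption A, and the first bound follows. ∎

**Proposition 7.2.** *Let $\beta=B/n^2$, $\sigma^2=\operatorname{Var}T$ and $N=\|T\|_2=\sqrt{s^2+\sigma^2}$. Then*
$$\mathcal L(T)\lesssim\sigma^2\sqrt{\beta(N+\beta)}.$$

*Proof.* **(Step 1)** Write $K(x,y)=\langle\omega(x),\omega(y)\rangle$ with $\|\omega\|^2\lesssim B$, and let $\mathcal K=\mathbb E\,\omega(X_1)\otimes\omega(X_1)$. For every $x$,
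$$\mathbb EK(x,X_1)^2=\langle\omega(x),\mathcal K\omega(x)\rangle\lesssim B\|\mathcal K\|_{\rm op}\le B\|\mathcal K\|_{\rm HS}=B\|K\|_2.$$
By (1.2), $\|H_2\|_2\lesssim n\sigma$. Lemma 7.1 now gives $\|K\|_2\lesssim n\sigma+\sqrt{Bs}$, and then
$$\sup_x\mathbb EH_2(x,X_1)^2\lesssim Bn\sigma+B^{3/2}s^{1/2}.$$

**(Step 2)** Let $v(x)^2=\mathbb E[(\Delta_1T)^2\mid X_1=x]$. The variable $\Delta_1T$ is the sum of the terms in (1.2) that involve $X_1$. These terms remain orthogonal given $X_1$. Using $|H_c|\lesssim B$ for $c\ge3$, we obtain for every $x$
$$v(x)^2\lesssim\sum_{c=1}^d\frac{\mathbb EH_c(x,X_2,\dots,X_c)^2}{n^{c+1}}\lesssim\beta s+\beta\sigma+\beta^{3/2}s^{1/2}+\beta^2\lesssim\beta(N+\beta).$$

**(Step 3)** A fraction $O(n^{-2})$ of the summands of $T$ involves both $X_1$ and $X_j$. Hence $|\Delta_j\Delta_1T|\lesssim\beta$ for $j\ne1$. Apply Lemma 6.1(1) and (6.1) to $\Delta_1T$, conditionally on $X_1=x$. This gives
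$$\mathbb E\big[|\Delta_1T|^3\mid X_1=x\big]\lesssim v(x)^3+\beta v(x)^2\lesssim\sqrt{\beta(N+\beta)}\;v(x)^2.$$
Integrate over $x$ and multiply by $n$. The claim follows because $n\,\mathbb Ev(X_1)^2\le d\sigma^2$ by (6.1). ∎

## 8. Proofs of Theorem 2.2 and Corollary 2.3

*Proof of Theorem 2.2.* We may assume $t+\beta\le s$. Since $s\le N$, Proposition 7.2 gives $\mathcal L(T)/N^3\lesssim\sqrt{\beta/s}$. By Lemma 6.1(2),
$$\mathbb P(|T|\le t)\lesssim(t/s)^{1/d}+(\beta/s)^{1/(6d+2)}.\qquad∎$$

*Proof of Corollary 2.3.* Let $g$ list $g_h$ over all pairs of coordinates. For $\tau^*$, list both $\sqrt{12}\,g_D$ and $\sqrt{24}\,g_R$. Then $\|g\|^2\lesssim p^2$, which settles the cases $\tau$ and $\rho$.

For $R$ and $\tau^*$, let $\mathsf C_{jk}$ be the copula of coordinates $j,k$, and put $\mu_{jk}=\max|\mathsf C_{jk}(u,v)-uv|$. Given $w_5,w_6$, the means of $g_D$ and $g_R$ are values of $\mathsf C_{jk}(u,v)-uv$. Hence $\|\vartheta\|^2\le36\sum_{j<k}\mu_{jk}^2$.

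The function $\mathsf C_{jk}(u,v)-uv$ is $1$-Lipschitz in each argument. Its modulus is therefore at least $\mu_{jk}/2$ on a square of side $\mu_{jk}/4$ inside $[0,1]^2$. So the Blum–Kiefer–Rosenblatt coefficient of the pair is at least $\mu_{jk}^4/64$. By the Cauchy–Schwarz inequality, $\|\vartheta\|^4\lesssim p^2s_R$. Finally $s_{\tau^*}\ge24s_R$. ∎

## 9. Proofs of Theorems 3.1 and 3.2

### 9.1. A family of alternatives

Let $\psi(u)=\sqrt3(2u-1)$. Let $V\in\{\pm1\}^{p\times r}$ have rows $V_j$, and let $\xi$ be uniform on $\{\pm1\}^r$. For $0<a\le1/(\sqrt3r)$, let $P_V$ have density
$$f_V(u)=\mathbb E_\xi\prod_{j=1}^p\big(1+a\langle\xi,V_j\rangle\psi(u_j)\big),\qquad u\in[0,1]^p.$$
Its marginals are uniform. The pair $j,k$ has density $1+c_{jk}\psi(u_j)\psi(u_k)$, where $c_{jk}=a^2\langle V_j,V_k\rangle$. Direct integration gives
$$s_\rho(P_V)=\sum_{j<k}c_{jk}^2,\qquad s_\tau(P_V)=\tfrac49s_\rho(P_V),\qquad s_R(P_V)=\tfrac1{100}s_\rho(P_V).\tag{9.1}$$

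For a prior on $V$, let $L$ be the density of the mixture of the $P_V^{\otimes n}$ with respect to $\Pi^{\otimes n}$. With primes denoting independent copies,
$$\mathbb E_\Pi L^2=\mathbb E_{V,V'}\Big[\mathbb E_{\xi,\xi'}\prod_j(1+x_j)\Big]^n,\qquad x_j=a^2\langle\xi,V_j\rangle\langle\xi',V_j'\rangle.\tag{9.2}$$
Let $\epsilon$ be uniform on $\{\pm1\}^p$ and $\gamma\sim\mathcal N(0,I_r)$. For $0\le t\|V\|_{\rm op}^2<1$,
$$\mathbb E_\epsilon e^{t\|V^\top\epsilon\|^2/2}=\mathbb E_{\gamma,\epsilon}e^{\sqrt t\langle V\gamma,\epsilon\rangle}\le\mathbb E_\gamma e^{t\|V\gamma\|^2/2}\le(1-t\|V\|_{\rm op}^2)^{-r/2}.\tag{9.3}$$

### 9.2. Proof of Theorem 3.1

Proposition 2.1 and Chebyshev's inequality give $q_\alpha\lesssim p/(n\sqrt\alpha)$. Part (1) follows from Corollary 2.3.

For (2), first take $r=1$, $a^4=\eta^2/(4np)$ and $V$ uniform. By (9.1), $s_h(P_V)\gtrsim\eta^2p/n$. The bracket in (9.2) is at most $\cosh(a^2V^\top V')\le\exp(a^4(V^\top V')^2/2)$. By (9.3),
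$$\mathbb E_\Pi L^2\le(1-\eta^2/4)^{-1/2}\le1+\eta^2.$$
Hence the average power is at most $\alpha+\|L-1\|_2\le\alpha+\eta$.

Next take $P=(1-\delta)\Pi+\delta M$ with $\delta=\eta/n$. The total variation distance between $P^{\otimes n}$ and $\Pi^{\otimes n}$ is at most $\eta$. Every pair has Spearman correlation $\delta$, Kendall correlation $(2\delta+\delta^2)/3$ and Blum–Kiefer–Rosenblatt coefficient $\delta^2/90$. So $s_h(P)\gtrsim\eta^2p^2/n^2$.

Use the first construction when $p\le n$ and the second when $p>n$. ∎

### 9.3. Proof of Theorem 3.2

Let $q=2^\ell-1$ be the largest number of this form with $q\le p/2$. Then $q\ge7$ and $q\asymp p$. Index the first $q$ coordinates by the nonzero vectors $j\in\mathbb F_2^\ell$, and let them equal
$$U_j=\tfrac12\big(1+(-1)^{\langle j,z\rangle}Y_j\big).$$
Here $z$ is uniform on $\mathbb F_2^\ell$, the $Y_j$ are uniform on $[0,1]$, and all are independent. As in the classical construction from Walsh functions, the $U_j$ are uniform and pairwise independent.

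Let $T^\circ$ be the part of $T_h$ that uses only these coordinates. For it $\vartheta=0$, so its second Hoeffding component is $K$. From the definition of $K$,
$$15K(x,y)=\sum_{j<k}\mathsf k(x_j,y_j)\,\mathsf k(x_k,y_k).$$
For $\tau$ and $\rho$, $\mathsf k(u,u')$ is respectively $2$ and $3$ times $(2u-1)(2u'-1)$. For $R$ and $\tau^*$ it is respectively $1$ and $6$ times
$$\int_0^1(\mathbf 1_{u\le t}-t)(\mathbf 1_{u'\le t}-t)\,dt=\sum_{i\ge1}\frac{2\cos(\pi iu)\cos(\pi iu')}{\pi^2i^2}.$$

Take $e(u)=2u-1$ in the first two cases and $e(u)=\cos(\pi u)/\pi$ in the last two. Then $\mathsf k-e\otimes e$ is positive semidefinite. By the Schur product theorem, so is $15K-\sum_{j<k}e(x_j)e(x_k)e(y_j)e(y_k)$. The Hilbert–Schmidt norm is monotone on positive operators, so
$$\|15K\|_2^2\ge\sum_{j<k,\ j'<k'}\big(\mathbb E\,e(U_j)e(U_k)e(U_{j'})e(U_{k'})\big)^2.$$
The function $e$ is odd about $1/2$ and has constant sign on $(1/2,1)$. If $j,k,j',k'$ are distinct and sum to zero, the expectation is therefore a fixed positive constant. There are $q(q-1)(q-3)$ such ordered quadruples. By (1.2), $\operatorname{Var}T^\circ\ge c_1^2p^3/n^2$ for an absolute $c_1>0$.

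Let the other $p-q$ coordinates be independent of the first block, with law $(1-\delta)\Pi+\delta M$ in their own dimension. As $\delta$ runs over $[0,1]$, $s=s_h$ moves continuously from $0$ to a value of order $p^2$. Choose $\delta$ so that $s=c_0p^{3/2}/n$, with a small $c_0\le c_1$ to be fixed.

The conditional mean of $T_h$ given the first block is $T^\circ+s$. Hence $\sigma\ge c_1p^{3/2}/n$. Since $p\le n^2$, we have $s+\beta\lesssim\sigma$. By Proposition 7.2 and Lemma 6.1(1), $Y=(T_h-s)/\sigma$ satisfies $\mathbb E|Y|^3\le C_1$, where $C_1$ does not depend on $c_0$.

The Cauchy–Schwarz inequality gives $1=(\mathbb EY^2)^2\le C_1\mathbb E|Y|$. So the negative part of $Y$ has mean at least $1/(2C_1)$. The Paley–Zygmund inequality yields
$$\mathbb P\big(Y\le-1/(4C_1)\big)\ge1/(16C_1^2).$$
If $c_0\le c_1/(4C_1)$, then $T_h\le0$ on this event. ∎

## 10. Proof of Theorem 3.3

Throughout this section $p\to\infty$ and $p/n\to0$.

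**Proposition 10.1.** *Along any sequence in $\mathcal P$ with $\mathfrak d(P)=o(p^2)$,*
$$T_h=s_h+\sigma_0Z_n+o_{\mathbb P}(s_h+\sigma_0),\qquad Z_n\Rightarrow\mathcal N(0,1).$$

*Proof.* The hypothesis gives $\|\Gamma\|_{\rm op}=o(p)$ and $\|\Gamma\|_F^2\sim p^2/162$. Let $g_0,\dots,g_m$ be the Hoeffding components of $g$. Then $\|g_0\|^2=s_h$, $\|g_i\|^2\lesssim p^2$, and
$$T_h=\sum_{i,j=0}^m\binom mi\binom mjT_{ij}.$$
Here $T_{ij}$ averages $\langle g_i,g_j\rangle$ over disjoint subsamples of sizes $i$ and $j$. This kernel is canonical, so $\mathbb ET_{ij}^2\lesssim n^{-i-j}\,\mathbb E\langle g_i,g_j\rangle^2$. Also $\mathbb E\langle g_1,g_j\rangle^2\le\|\Gamma\|_{\rm op}\mathbb E\|g_j\|^2$. Therefore
$$\mathbb E(T_h-s_h-m^2T_{11})^2\lesssim\frac{s_h\|\Gamma\|_{\rm op}}n+\frac{s_hp^2}{n^2}+\frac{p^2\|\Gamma\|_{\rm op}}{n^3}+\frac{p^4}{n^4}=o\big((s_h+\sigma_0)^2\big).$$
The variance of $m^2T_{11}$ is $m^4\binom n2^{-1}\|\Gamma\|_F^2\sim\sigma_0^2$.

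Put $K_{ij}=\langle g_1(X_i),g_1(X_j)\rangle$. By de Jong's theorem [6, Proposition 3.2], the standardized $T_{11}$ is asymptotically normal provided that
$$n^{-2}\mathbb EK_{12}^4+n^{-1}\mathbb EK_{12}^2K_{13}^2+\mathbb EK_{12}K_{23}K_{34}K_{41}=o\big((\mathbb EK_{12}^2)^2\big).$$
We have $\mathbb EK_{12}^2\asymp p^2$, $|K_{12}|\lesssim p^2$ and $\mathbb E[K_{12}^2\mid X_1]\lesssim p^2\|\Gamma\|_{\rm op}$. The three terms are thus $O(p^6/n^2)$, $o(p^5/n)$ and $\operatorname{tr}\Gamma^4\le\|\Gamma\|_{\rm op}^2\|\Gamma\|_F^2$. Each is $o(p^4)$. ∎

**Lemma 10.2.** *Let $\mathcal E=\{|T_h'|>p^2/\sqrt n\}$. Then $\mathbb P_0(\mathcal E)\lesssim1/n$. For each $\epsilon>0$, $\mathbb P(\mathcal E)\to1$ uniformly over laws with $\mathfrak d(P)\ge\epsilon p^2$.*

*Proof.* Under $H_0$ we have $\mathbb EG=0$. So $T_h'$ has mean zero and no first Hoeffding component, and
$$\mathbb E_0T_h'^2\lesssim n^{-2}\sum(\mathbb E_0G_{ef}G_{e'f'})^2,$$
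where $e,f,e',f'$ run over pairs of coordinates. Reversing the order of coordinate $j$ preserves the null law of the ranks. It changes the sign of $G_{ef}G_{e'f'}$ if $j$ occurs an odd number of times in $e,f,e',f'$. Only $O(p^4)$ terms are therefore nonzero, and each is bounded. Chebyshev's inequality proves the first claim.

For the second, apply Theorem 2.2 to $G$, with $A=\emptyset$, $d\le12$ and $B\asymp p^4$. It gives
$$\mathbb P(\mathcal E^c)\lesssim\big((n^{-1/2}+p^2/n^2)/\epsilon\big)^{1/74}.\qquad∎$$

*Proof of Theorem 3.3.* **(Step 1: the test.)** The size tends to $\alpha$ by Proposition 2.1 and Lemma 10.2. Any sequence in $\Theta_h(b\sigma_0)$ has a subsequence on which $\mathfrak d/p^2$ either tends to $0$ or stays bounded away from $0$. In the first case, Proposition 10.1 gives power at least $\Phi(b-z_\alpha)-o(1)$. In the second, Lemma 10.2 gives power $1-o(1)$. It remains to prove the bound for arbitrary tests.

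**(Step 2: the prior.)** Fix $b'>b$ and an integer $r>2b'$. Put $\lambda=2b'/r$ and $a^4=\lambda/(np)$. Draw $V$ uniformly, conditioned on $\|V^\top V/p-I_r\|_{\rm op}\le p^{-1/4}$. This event has probability tending to $1$. By (9.1), uniformly in $V$,
$$s_h(P_V)=\tfrac12v_ha^4\big(\|V^\top V\|_F^2-pr^2\big)=(b'+o(1))\,\sigma_0.$$

In (9.2), put $y=\sum_jx_j$ and $z=\sum_jx_j^2$. Uniformly in all variables,
$$|y|=O(\sqrt{p/n})=o(1),\qquad z=O(1/n),\qquad \sum_j|x_j|^3=o(1/n).$$
Replacing $\xi$ by $-\xi$ changes $(y,z)$ to $(-y,z)$. Moreover $\mathbb E_{\xi,\xi'}y^2=a^4\|V^\top V'\|_F^2$ and $\mathbb E_{\xi,\xi'}z=a^4pr^2$. We use $\log(1+x)\le x-x^2/2+x^3/3$, then $\cosh y\le e^{y^2/2}$, and then $e^w\le1+w+w^2$ for $|w|\le1$. This gives
$$\mathbb E_{\xi,\xi'}\prod_j(1+x_j)\le e^{o(1/n)}\,\mathbb E_{\xi,\xi'}e^{(y^2-z)/2}\le\exp\Big\{\tfrac{1+o(1)}2a^4\|V^\top V'\|_F^2-\tfrac12a^4pr^2+o(1/n)\Big\}.$$
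Removing the conditioning on $V'$ costs a factor $1+o(1)$. Applying (9.3) to its $r$ independent columns, we obtain
$$\limsup\mathbb E_\Pi L^2\le M_r:=\Big(\frac{e^{-\lambda}}{1-\lambda}\Big)^{r^2/2},\qquad\lim_{r\to\infty}M_r=e^{b'^2}.\tag{10.1}$$

**(Step 3: identifying the likelihood ratio.)** By (10.1) and the Cauchy–Schwarz inequality, the mixture probability of $\mathcal E$ tends to $0$. The second part of Lemma 10.2 then forces $\mathfrak d(P_V)/p^2\to0$ in prior probability. By Proposition 10.1, $S=T_h/\sigma_0$ converges to $\mathcal N(b',1)$ under the mixture.

We finish by matching second moments, as in small subgraph conditioning [15]. Let $Z$ be standard normal and $\ell(x)=e^{b'x-b'^2/2}$. For bounded continuous $f$, expanding the square gives
$$\limsup\mathbb E_\Pi(L-f(S))^2\le M_r-e^{b'^2}+\mathbb E(\ell(Z)-f(Z))^2.$$
With $c=\ell(z_\alpha)$, every test satisfies
$$\mathbb E_\Pi L\phi\le\|L-f(S)\|_2+c\,\mathbb E_\Pi\phi+\mathbb E_\Pi(f(S)-c)_+.$$
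Take the upper limit, and let $f(Z)\to\ell(Z)$ in $L^2$. Since $c\alpha+\mathbb E(\ell(Z)-c)_+=\Phi(b'-z_\alpha)$,
$$\limsup\mathbb E_\Pi L\phi\le\Phi(b'-z_\alpha)+\big(M_r-e^{b'^2}\big)^{1/2}.$$
The prior is eventually supported on $\Theta_h(b\sigma_0)$. Let $r\to\infty$, and then $b'\downarrow b$. ∎

## 11. Proof of Theorem 3.4

Regard $h$ as a function $h(x,y)$ of its two coordinate columns $x,y\in\mathbb R^6$. Set rank kernels to $0$ in the presence of ties. All six kernels have the following properties.

- **(K1)** $h$ is a sum of boundedly many products $f(x)f'(y)$. Each factor is either a bounded function of the ranks or a Lipschitz function vanishing at $0$.
- **(K2)** In each of $x$ and $y$, with the other fixed, $h$ is even and has integral zero against $\mathcal N(0,I_6)$.
- **(K3)** Under independence, the first Hoeffding component of $h$ vanishes.

### 11.1. Gaussian residual estimates

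Consider at most four jointly Gaussian standard variables $u,v,\dots$, with correlations $r_{uv}$. Taking at most six independent copies turns each variable into a column. Let $F$ be a function of these columns with $|F(y)|\lesssim(1+\|y\|)^4$. Call a variable *good* if $F$ is even in its column and has standard Gaussian integral zero in that column, with the others fixed.

**Lemma 11.1.** *There is an absolute $\delta>0$ such that, for $\max_{u\ne v}|r_{uv}|\le\delta$,*
$$\mathbb EF=\sum_\nu c_\nu\prod_{u<v}r_{uv}^{\nu_{uv}},\qquad \sum_\nu|c_\nu|\delta^{|\nu|}\lesssim1.$$
*If $c_\nu\ne0$, every good variable has positive even degree in the multigraph $\nu$.*

*Proof.* The Gaussian density is holomorphic in $(r_{uv})$ on a small complex polydisc. There its modulus is at most $Ce^{-\|y\|^2/4}$. So $\mathbb EF$ extends to a bounded holomorphic function, and Cauchy's estimates give the series.

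If $u$ is good, $\mathbb EF$ is unchanged when all $r_{uv}$ change sign. It vanishes when they are all zero. This proves the last claim. ∎

Let $\pi(w|U)$ denote the squared norm of the projection of $w$ on the span of a set $U$ of variables.

**Lemma 11.2.** *The following hold.*

1. *If $F$ depends on $U\cup\{w\}$ and $w$ is good, then $|\mathbb EF|\lesssim\pi(w|U)$.*
2. *If $F$ depends on $U\cup\{w,x\}$ and $w,x$ are good, then*
$$|\mathbb EF|\lesssim r_{wx}^2+\pi(w|U)\,\pi(x|U\cup\{w\})+\pi(x|U)\,\pi(w|U\cup\{x\}).$$
3. *If $F$ depends on four good variables whose correlations are at most $\delta$ in modulus, then*
$$|\mathbb EF|\lesssim\sum\big(r_{uv}^2r_{wx}^2+r_{uv}^2r_{uw}^2r_{ux}^2\big),$$
*where the sum is over the orderings $(u,v,w,x)$ of the variables.*

*Proof.* In (1) and (2), replace $U$ by an orthonormal basis of its span. This preserves the growth bound on $F$ and the goodness of $w$ and $x$. Part (1) follows from Lemma 11.1 if $\pi(w|U)\le\delta^2$, and from $|\mathbb EF|\lesssim1$ otherwise.

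Part (2) is trivial if $|r_{wx}|>\delta$. If $\pi(w|U)>\delta^2$, apply (1) to $x$ and $U\cup\{w\}$. The case $\pi(x|U)>\delta^2$ is symmetric. Otherwise Lemma 11.1 applies. Separating the multiplicities $\nu_{wx}\ge2$, $\nu_{wx}=1$ and $\nu_{wx}=0$ gives
$$|\mathbb EF|\lesssim r_{wx}^2+|r_{wx}|\sqrt{\pi(w|U)\pi(x|U)}+\pi(w|U)\pi(x|U),$$
which suffices.

For (3), a multigraph with even degrees is an edge-disjoint union of cycles. Two triangles on different triples of four vertices contain a four-cycle. As no vertex is isolated, each $\nu$ in the series therefore contains one of the following:

- two disjoint double edges;
- three double edges forming a star;
- a four-cycle;
- a triangle joined to the fourth vertex by a double edge.

The last two cases reduce to the first two, since
$$2|r_{uv}r_{vw}r_{wx}r_{xu}|\le r_{uv}^2r_{wx}^2+r_{vw}^2r_{xu}^2,\qquad 2|r_{uv}r_{uw}r_{vw}|\,r_{ux}^2\le(r_{uv}^2r_{uw}^2+r_{vw}^2)\,r_{ux}^2.\qquad∎$$

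### 11.2. Variance of the coupling error

Let $W$ have independent standard normal entries, and put $Z=W\Sigma^{1/2}$. Denote their columns by $W_j$ and $Z_j$. By rank invariance, we may take $Z$ as the data. Put
$$a=\|\Sigma-I\|_F^2,\qquad \Xi=\Sigma^{1/2}-I.$$
Since $|\sqrt\lambda-1|\le|\lambda-1|$, we have $\|\Xi\|_F^2\le a$. For matrices with six rows, write $H(Z)=\sum_{j<k}h(Z_j,Z_k)$.

**Lemma 11.3.** *Under (K1) and (K2),*
$$\mathbb EH(W)^2\lesssim p^2,\qquad \mathbb E\big(H(Z)-H(W)\big)^2\lesssim p^{3/2}a^{1/2}+p+pa+a^2.$$

*Proof.* The first bound holds because the summands of $H(W)$ are orthogonal.

Consider the $2p$ Gaussian variables underlying the columns $Z_j,W_j$, and call $j$ the *site* of both $Z_j$ and $W_j$. The correlation of variables at distinct sites $j,k$ is $\Sigma_{jk}$, $\Xi_{jk}$ or $0$. Write $\sum'$ for a sum in which $u$ and $v$ lie at distinct sites. Then
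$${\sum_{u,v}}'r_{uv}^2\lesssim a,\qquad \max_u{\sum_v}'r_{uv}^2\lesssim\sqrt a,\qquad \sum_w\pi(w|U)\le|U|(2+\sqrt a).\tag{11.1}$$
For the second bound, use $(\Sigma^2)_{jj}\le\|\Sigma\|_{\rm op}\Sigma_{jj}\le1+\sqrt a$ and $\sum_{k\ne j}\Xi_{jk}^2\le1\wedge a$. For the third, note that the Gram matrix of the $2p$ variables has norm $\|\Sigma+I\|_{\rm op}\le2+\sqrt a$.

Put $\mathsf d_{jk}=h(Z_j,Z_k)-h(W_j,W_k)$. We group the terms of $\mathbb E(\sum_{j<k}\mathsf d_{jk})^2$ by the number of sites involved.

*Two sites.* Let $\Xi_j$ be the $j$th column of $\Xi$. Two standard normals with correlation $c$ differ in sign with probability $\arccos(c)/\pi\lesssim\sqrt{2-2c}$. So the ranks of $Z_j$ and $W_j$ differ with probability $O(\|\Xi_j\|)$. By (K1) and $\|\Xi_j\|\le2$, we get $\mathbb E\mathsf d_{jk}^2\lesssim\|\Xi_j\|+\|\Xi_k\|$. These terms sum to $O(p\sqrt{pa})$.

In every other term, expand both differences. This leaves expectations of products of two kernels. By (K2), each variable whose site occurs only once is good.

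*Three sites.* Let $U$ consist of the one or two variables at the repeated site. By Lemma 11.2(2) and (11.1), the sum over the other two variables is $O(a+(2+\sqrt a)^2)=O(1+a)$. There are $O(p)$ choices of $U$, so the total is $O(p+pa)$.

*Four sites.* The terms with all correlations at most $\delta$ in modulus sum to $O(a^2)$, by Lemma 11.2(3) and (11.1). Every other term contains a pair $U=\{u,v\}$ with $|r_{uv}|>\delta$. There are $O(a)$ such pairs. As above, each contributes $O(1+a)$. ∎

**Proposition 11.4.** *Under (K1)–(K3), uniformly in $\Sigma$,*
$$\operatorname{Var}\big(T_h(Z)-T_h(W)\big)\lesssim(n^{-1/2}+p^{-1})(p/n+a)^2.$$

*Proof.* The difference is a $U$-statistic in the rows of $W$. By (K3), its first Hoeffding component is that of $H(Z)$, which we call $H_1$.

Fix the first observation of a pair at $(x,y)\in\mathbb R^2$, and integrate $h$ over five others with correlation $r$. By Lemma 11.1 and (K3), the result is
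$$r\,e(x,y)+O\big(r^2(1+|x|)(1+|y|)\big),\qquad e(x,y)=\mathbb E\big[h((x,\xi),(y,\eta))\langle\xi,\eta\rangle\big],$$
where $\xi,\eta$ are independent $\mathcal N(0,I_5)$ vectors. For $|r|>\delta$ this expansion holds trivially. The sum of the remainders over all pairs has $L^2$ norm $O(a)$.

By (K1), $e$ is a sum of boundedly many products $u(x)v(y)$, with factors of the form $x\mapsto\mathbb E[f(x,\xi)\xi_i]$. These factors are Lipschitz. For a rank function $f$, this holds because $f(x,\xi)=f(x',\xi)$ unless some entry of $\xi$ lies between $x$ and $x'$. By (K2), $e$ is odd in each argument, so we may replace all factors by their odd parts.

Let $\Omega$ be the strictly upper triangular part of $\Sigma$. Let $\mathbf u,\mathbf v$ be obtained by applying $u,v$ to the entries of an $\mathcal N(0,\Sigma)$ vector. Both are centered. The Gaussian Poincaré inequality bounds the operator norms of their covariance matrices by $C\|\Sigma\|_{\rm op}$. A second application gives
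$$\operatorname{Var}(\mathbf u^\top\Omega\mathbf v)\lesssim\|\Sigma\|_{\rm op}\,\mathbb E\big(\|\Omega\mathbf v\|^2+\|\Omega^\top\mathbf u\|^2\big)\lesssim\|\Sigma\|_{\rm op}^2\,a\lesssim a+a^2.$$
Thus $\|H_1\|_2^2\lesssim a+a^2$. By (1.2) and Lemma 11.3, the variance in the statement is at most a constant times
$$\frac{a+a^2}n+\frac{p^{3/2}a^{1/2}+p+pa+a^2}{n^2}.$$
With $t=p/n$, this is at most a constant times
$$\frac{at+t^2}p+\frac{a^2+at}n+\frac{t^{3/2}a^{1/2}}{\sqrt n},$$
and the claim follows. ∎

### 11.3. Mean expansion

Let $\theta_h(r)$ be the mean of $h$ for a Gaussian pair with correlation $r$.

**Lemma 11.5.** *We have $e_hv_hr^2\le\theta_h(r)\le e_hv_hr^2+Cr^4$ for $|r|\le1$.*

*Proof.* For $\tau$ and $\rho$, use the classical formulas [17]
$$\theta_\tau(r)=\big(\tfrac2\pi\arcsin r\big)^2,\qquad \theta_\rho(r)=\big(\tfrac6\pi\arcsin\tfrac r2\big)^2.$$
For $D$, $R$ and $\mathrm{dc}$, the mean has the form $\mathbb Ef(Z_1)f(Z_2)$ with a single even, centered function $f$. For $R$, one first integrates out $x_5$ and $y_6$. The Hermite expansion of $f$ gives $\theta_h(r)=\sum_{k\ge1}c_kr^{2k}$, with $c_k\ge0$ and $\sum_kc_k<\infty$.

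It remains to find $c_1$. The bivariate normal distribution function is $\Phi(x)\Phi(y)+r\Phi'(x)\Phi'(y)+O(r^2)$, uniformly in $x,y$. So for $D$ and $R$,
$$c_1=\Big(\int\Phi'(x)^3\,dx\Big)^2=\frac1{12\pi^2}.$$
The case $\tau^*$ follows by linearity. For $\mathrm{dc}$, the formula from the proof of [22, Theorem 7] (see also [23, (12)]),
$$\theta_{\rm dc}(r)=\tfrac4\pi\Big(r\arcsin r+\sqrt{1-r^2}-r\arcsin\tfrac r2-\sqrt{4-r^2}+1\Big),$$
gives $c_1=1/\pi$. ∎

### 11.4. Completion of the proof

By Lemma 11.5, $s_h\asymp a$. Proposition 11.4 therefore gives, uniformly in $\Sigma$,
$$\|T_h(Z)-s_h-T_h(W)\|_2=o(\sigma_0+s_h).\tag{11.2}$$
Moreover $T_h(W)/\sigma_0\Rightarrow\mathcal N(0,1)$. To obtain (3.1), pass to subsequences on which $s_h/\sigma_0$ converges in $[0,\infty]$.

If $a\ge b^2p/n$, Lemma 11.5 gives $s_h/\sigma_0\ge e_hb^2/2$. Equality holds asymptotically when all correlations equal $b/\sqrt{n(p-1)}$. This proves (3.2).

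Next consider squared sample correlations. Kendall's sample correlation is $U_n(g_\tau)$. By [12], Spearman's is $\frac{n-2}{n+1}U_n(g_\rho)+\frac3{n+1}U_n(g_\tau)$, with $g_\rho$ symmetrized. In the square of either, overlapping subsamples carry total weight $O(1/n)$. So the square minus its null mean equals $U_n(h+h'/n)$, where $h'$ is a symmetric rank kernel bounded uniformly in $n$. It is even in each column and has null mean zero, so it satisfies (K1) and (K2).

Lemma 11.2(1) gives $|\mathbb ET_{h'}(Z)|\lesssim a$. Lemma 11.3 and (1.2) give $\operatorname{Var}T_{h'}(Z)\lesssim(p^2+a^2)/n$. Hence
$$\|T_{h'}(Z)/n\|_2\lesssim n^{-1/2}(\sigma_0+a),$$
and (11.2) is unaffected.

Finally, the studentized statistic of [23] is $\binom n2^{1/2}T_{\rm dc}/\hat S$. Here $\hat S^2=\sum_{j<k}\hat v_j\hat v_k$, and $\hat v_j$ is the unbiased squared distance variance of column $j$. By (1.2), $\|\hat v_j-v_{\rm dc}\|_2\lesssim n^{-1/2}$. The Cauchy–Schwarz inequality then gives
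$$\mathbb E\Big|\frac{\hat S^2}{\binom p2v_{\rm dc}^2}-1\Big|\lesssim n^{-1/2}$$
for every $\Sigma$. Slutsky's lemma completes the proof. ∎
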